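\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PF}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cone}{\mathbf{C}}
\newcommand{\Cor}{\mathrm{Cor}}

\title[Decay of correlations in $H^1$]{Decay of correlations in suspension
semi-flows:\\ a short proof in $H^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tsujii proved that the time-$t$ Perron--Frobenius operator of a generic
suspension of $x\mapsto\ell x$ acts on a Hilbert space with essential spectral
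radius at most $\lambda_{\min}^{-t/2}$, where $\lambda_{\min}$ is the minimum
expansion rate. We give a short and self-contained proof of both halves of this
result, the spectral bound and the genericity. The Hilbert space is a closed
subspace of the ordinary Sobolev space $H^1$, and the ceiling function need only
be $C^1$.
\end{abstract}
\maketitle

\section{Introduction}

For a uniformly hyperbolic map, the asymptotics of correlations can be read from
the spectrum of a quasi-compact transfer operator. Flows are harder because of
their neutral direction, and already exponential mixing rests on delicate
cancellations, found by Dolgopyat \cite{Do} and Liverani \cite{L}. Suspensions of
linear expanding circle maps are the basic test case. Pollicott \cite{Po} proved
exponential mixing for them under a mild hypothesis. Tsujii \cite{T08} then
obtained quasi-compactness with an explicit bound for generic ceiling functions.

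This paper gives a simpler proof of Tsujii's result. The analytic half of
\cite{T08} uses a system of charts, the anisotropic spaces of \cite{BT},
Littlewood--Paley decompositions and oscillatory integrals. We extend functions
to a half-cylinder, where the Perron--Frobenius operator becomes a translation,
and estimate the usual $H^1$ norm by one application of the Cauchy--Schwarz
inequality to Fourier transforms. The genericity half of \cite{T08} uses two
pruning arguments on trees of words and an explicit construction of
perturbations. We use a linear recursion and a count of the atoms of some
measures.

Several ideas come from earlier work. The closest on the analytic side is
Tsujii's later paper \cite{T23} on smooth covering maps of closed manifolds. It
shows that isotropic Sobolev spaces suffice when covectors are expanded on
average over preimages; see \cite{DD} for random diffeomorphisms. The sum in
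Lemma~\ref{lm:cov} is of the type introduced there, and Subsection~\ref{ss:LY}
is an $H^1$ form of that mechanism. Our time-$t$-maps are discontinuous and are
not coverings. What we add is the extension that removes this obstacle, and the
comparison of that sum with the exponent $\m(f)$ of \cite{T08}. Faure \cite{F}
gave a semiclassical proof of the analogous bound for circle extensions of
expanding maps.

The closest work on the genericity side is that of Nakano, Tsujii and Wittsten
\cite{NTW} on Faure's partial captivity condition. We take from it the
submultiplicative count $N_n$ and the device of keeping the largest classes of an
extremal cluster. The first moment estimate over a finite-dimensional family goes
back to \cite{T01,T08}. The paper \cite{NTW} obtains its perturbations from the
construction in \cite[Proposition~3.4]{T08}, which we replace by
Proposition~\ref{pp:pert}. No result of these papers is used in our proofs.

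Fix integers $\ell\ge2$ and $r\ge1$, and let $\tau(x)=\ell x$ on $S^1=\R/\Z$. Let
$f$ belong to the set $C^r_+(S^1)$ of positive $C^r$ functions, and write
$f^{(n)}=\sum_{i=0}^{n-1}f\circ\tau^i$. The suspension semi-flow
$\mathbf T_f=\{T^t\}_{t\ge0}$ acts on
$X_f=\{(x,s)\in S^1\times\R\mid0\le s<f(x)\}$ by
\[
T^t(x,s)=\big(\tau^nx,\ s+t-f^{(n)}(x)\big),
\]
where $n\ge0$ is the largest integer with $f^{(n)}(x)\le s+t$. It preserves the
normalized Lebesgue measure $m_f$, and it is ergodic because $\tau$ is. With the
same $n$, the expansion and the differential at $z=(x,s)$ are
\[
E(z,t)=\ell^n,\qquad
(DT^t)_z=\begin{pmatrix}\ell^n&0\\-(f^{(n)})'(x)&1\end{pmatrix}.
\]
The minimum expansion rate
$\lambda_{\min}=\lim_{t\to\infty}(\min_zE(z,t))^{1/t}$ lies between
$\ell^{1/\max f}$ and $\ell^{1/\min f}$.

Fix $\ell^{-1}<\gamma_0<1$, and put $\theta_f=\max|f'|/(\gamma_0\ell-1)$ and
$\cone_f=\{(\xi,\eta)\in\R^2\mid|\eta|\le\theta_f|\xi|\}$. For
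$w,w'\in(T^t)^{-1}(z)$, write $w'\not\pitchfork w$ if the cones
$(DT^t)_w\cone_f$ and $(DT^t)_{w'}\cone_f$ share a non-zero vector. Tsujii's
transversality exponent is defined by
\[
\m(f,t)=\max_{z\in X_f}\ \max_{w\in(T^t)^{-1}(z)}\
\sum_{w'\not\pitchfork w}\frac1{E(w',t)},\qquad
\m(f)=\limsup_{t\to\infty}\m(f,t)^{1/t}.
\]
Both numbers are at most $1$. The Perron--Frobenius operator
\[
\PF^tu(z)=\sum_{T^tw=z}\frac{u(w)}{E(w,t)}
\]
is the adjoint of the isometry $\varphi\mapsto\varphi\circ T^t$ of $L^2(X_f)$. We
say that $u\in C^1(X_f)$ if, on the interior of $X_f$, every $\PF^tu$ with
$t\ge0$ is $C^1$ and $u$ has bounded derivative. (On the last condition, see
Remark~\ref{rm:C1}.)

The following are the main results of \cite{T08}, where they are stated for
$r\ge3$ and large $t$.

\begin{theorem}\label{th:1}
For every $f\in C^r_+(S^1)$, the operators $\PF^t$ form a strongly continuous
semigroup on a Hilbert space $W_*$ with $C^1(X_f)\subset W_*\subset L^2(X_f)$.
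For every $t>0$, the essential spectral radius of $\PF^t$ on $W_*$ is at most
$\m(f)^{t/2}$.
\end{theorem}

\begin{theorem}\label{th:2}
Let $\rho>1$. For all $f$ in an open and dense subset of $C^r_+(S^1)$, the
semi-flow $\mathbf T_f$ is weakly mixing and $\m(f)\le\rho\lambda_{\min}^{-1}$.
\end{theorem}

Intersecting these subsets over $\rho=1+1/k$, $k\ge1$, gives the next statement.

\begin{corollary}\label{cor}
For $f$ in a residual subset of $C^r_+(S^1)$, the semi-flow $\mathbf T_f$ is
weakly mixing, and $\PF^t$ has essential spectral radius at most
$\lambda_{\min}^{-t/2}$ on $W_*$ for all $t>0$.
\end{corollary}

Consider the correlation
$\Cor_t(\psi,\varphi)=\int\psi\cdot\varphi\circ T^t\,dm_f
-\int\psi\,dm_f\int\varphi\,dm_f$. For $f$ as in the corollary and
$\mu>\lambda_{\min}^{-1/2}$, there are finitely many $\beta_i\in\mathbb C$ with
$\log\mu\le\operatorname{Re}\beta_i<0$, and integers $k_i\ge0$, such that
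\begin{equation}\label{eq:exp}
\Cor_t(\psi,\varphi)=\sum_iH_i(\psi,\varphi)\,t^{k_i}e^{\beta_it}+O(\mu^t)
\qquad(\psi\in W_*,\ \varphi\in L^2(X_f))
\end{equation}
with coefficients $H_i(\psi,\varphi)$ independent of $t$.

\begin{proof}[Proof of \eqref{eq:exp}]
We argue as in \cite{T08}. Restrict $\PF^t$ to the functions $\psi\in W_*$ of
mean zero, for which $\Cor_t(\psi,\varphi)=\int\PF^t\psi\cdot\varphi\,dm_f$. The
spectral projector of $\PF^1$ for $\{|z|\ge\mu\}$ has finite rank and commutes
with the semigroup. On its kernel, $\|\PF^t\|=O(\mu^t)$. On its range,
$\PF^t=e^{tA}$ for a matrix $A$. Since $\PF^t$ is the adjoint of an isometry of
$L^2$, an eigenvalue $\beta$ of $A$ has $\operatorname{Re}\beta\le0$, and in case
of equality its eigenvector is an eigenfunction of $\mathbf T_f$. Weak mixing
excludes this.
\end{proof}

We also recover an observation that \cite{T08} attributes to Avila.

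\begin{theorem}\label{th:3}
The condition $\m(f)<1$ is equivalent to weak mixing of $\mathbf T_f$.
\end{theorem}

Only one direction, Lemma~\ref{lm:wm}, is needed for Theorem~\ref{th:2}. The
other is proved in Appendix~\ref{app}.

\section{Proof of Theorem \ref{th:1}}

In this section we fix $f$ and a number $\mu>\m(f)$. Constants denoted by $C$ are
independent of $t$, and those denoted by $C_t$ may depend on $t$. Integrals are
taken with respect to Lebesgue measure.

\subsection{Extension to a half-cylinder}
On the cylinder $S^1\times\R$, consider the $\ell$-fold covering $F$ and its
transfer operator $\LL$:
\[
F(x,s)=(\tau x,\,s-f(x)),\qquad \LL U(z)=\frac1\ell\sum_{Fw=z}U(w).
\]
We have $\int\LL U\cdot\varphi=\int U\cdot\varphi\circ F$, and $\LL$ is a
contraction of $L^2$. Put $\ee=(0,1)$ and
\[
\Omega=\{(x,s)\mid s<f(x)\},\qquad Y=\{(x,s)\mid-1<s<f(x)\}.
\]
These sets are open, and $X_f\subset Y\subset\Omega$.

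For $z\in\Omega$, let $B(z)$ be the finite set of points $w\in X_f$ such that
$F^nw=z$ for some $n=n(w)\ge0$. This $n$ is unique, because $F$ lowers each point
by at least $\min f$. The map $F$ commutes with vertical translations, and $T^tw$
is the only point of $X_f$ on the forward $F$-orbit of $w+t\ee$. Hence
\begin{equation}\label{eq:B}
(T^t)^{-1}(z)=B(z-t\ee)\qquad(z\in X_f,\ t\ge0),
\end{equation}
and for $w$ in this set $E(w,t)=\ell^{n(w)}$ and $(DT^t)_w=(DF^{n(w)})_w$.

Given a function $u$ on $X_f$, extend it by zero to the cylinder and define
\[
\tilde u(z)=\sum_{n\ge0}\LL^nu(z)=\sum_{w\in B(z)}\ell^{-n(w)}u(w)
\qquad(z\in\Omega).
\]
Then $\tilde u=u$ on $X_f$ and $\tilde u=\LL\tilde u$ on $\{s<0\}$. On a bounded
set only finitely many $n$ contribute, so the $L^2$ norm of $\tilde u$ there is
at most a constant times $\|u\|_{L^2}$. By \eqref{eq:B}, we have
$\PF^tu(z)=\tilde u(z-t\ee)$ on $X_f$. Every point of $\Omega$ lies on or below
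$X_f$, so the semigroup property gives
\begin{equation}\label{eq:shift}
\widetilde{\PF^tu}(z)=\tilde u(z-t\ee)\qquad(z\in\Omega,\ t\ge0).
\end{equation}

The set $B(z)$ jumps as $z$ moves. The next lemma lets us ignore this.

\begin{lemma}\label{lm:local}
Let $z\in\Omega$. For $w\in B(z)$, let $h_w$ be the local inverse of $F^{n(w)}$
that sends $z$ to $w$. On any sufficiently small disc $V$ centered at $z$, we
have $h_w(V)\subset Y$ and
\begin{equation}\label{eq:local}
\tilde u=\sum_{w\in B(z)}\ell^{-n(w)}\,\tilde u\circ h_w
\qquad\text{for every $u$.}
\end{equation}
Moreover $\sum_{w\in B(z)}\ell^{-n(w)}=1$.
\end{lemma}

\begin{proof}
If $z\in X_f$, then $B(z)=\{z\}$ and any $V\subset Y$ will do. Otherwise $z$ lies
in the open set $\{s<0\}$, where $\tilde u=\LL\tilde u$. Its $\ell$ preimages $z'$
lie in $\Omega$, higher than $z$ by at least $\min f$, and $B(z)$ is the disjoint
union of the sets $B(z')$. So the claims for the points $z'$ imply those for $z$,
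and we conclude by induction.
\end{proof}

\subsection{The Sobolev space}
We define
\[
W_*=\{u\in L^2(X_f)\mid\tilde u\in H^1(Y)\},\qquad
\|u\|_*^2=\int_Y\big(|\tilde u|^2+|\nabla\tilde u|^2\big).
\]
The map $u\mapsto\tilde u$ identifies $W_*$ with a closed subspace of $H^1(Y)$.
Thus $W_*$ is a Hilbert space, and its inclusion in $L^2(X_f)$ is compact by
Rellich's theorem. By \eqref{eq:shift}, all the functions $\PF^tu$ are $C^1$ on
the interior of $X_f$ exactly when $\tilde u$ is $C^1$ on $\Omega$. Therefore
$C^1(X_f)\subset W_*$. In particular $W_*$ contains the constants and the smooth
functions compactly supported in the interior of $X_f$, so it is dense in
$L^2(X_f)$.

If $u\in W_*$, Lemma~\ref{lm:local} shows that $\tilde u$ is locally $H^1$ on
$\Omega$, and hence $H^1$ on $\Omega\cap\{s>-c\}$ for every $c$. By
\eqref{eq:shift} and the continuity of translations in $L^2$, the function
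$\PF^tu$ belongs to $W_*$ and depends continuously on $t\ge0$. The next two
subsections prove the following estimate.

\begin{proposition}\label{pp:LY}
For $t>0$ and $u\in W_*$, we have
$\|\PF^tu\|_*^2\le C\mu^t\|u\|_*^2+C_t\|u\|_{L^2}^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:1}]
The proposition shows that $\PF^t$ is bounded on $W_*$. As the inclusion in $L^2$
is compact, $C_t\|u\|_{L^2}^2\le\mu^t\|u\|_*^2$ on a closed subspace of finite
codimension. Hence $\PF^t$ is within $C\mu^{t/2}$ of an operator of finite rank.
The essential spectral radius of a bounded operator $A$ equals
$\lim_k(\inf_K\|A^k-K\|)^{1/k}$, where $K$ runs over the compact operators
\cite{N}. For $A=\PF^t$ it is therefore at most $\mu^{t/2}$. The space $W_*$ does
not depend on $\mu$, so we may let $\mu$ decrease to $\m(f)$.
\end{proof}

\begin{remark}\label{rm:C1}
Boundedness of the derivative is left implicit in the definition of $C^1(X_f)$ in
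\cite{T08}; compare \cite[\S2.2]{T18}. Some condition is needed even for the
inclusion in $L^2$. Indeed, let $u=e^{2\pi ix}g(f(x)-s)$ with
$g\in C^1(0,\infty)$ vanishing beyond $\min f/2$. Then $\LL u=0$, so
$\tilde u\in C^1(\Omega)$ however fast $g$ grows at $0$. If one prefers to assume
only $u\in L^2$, one can replace $W_*$ by
$W'=\{u\in L^2\mid\PF^1u\in W_*\}$, with squared norm
$\|u\|_{L^2}^2+\|\PF^1u\|_*^2$. This Hilbert space contains every $u\in L^2$ with
$\tilde u\in C^1(\Omega)$. Theorem~\ref{th:1} holds for it too, because
$\PF^{t+1}$ on $W'$ is the composition of $\PF^1:W'\to W_*$, of $\PF^t$ on $W_*$,
and of the inclusion $W_*\subset W'$.
\end{remark}

\subsection{A lemma on covectors}
For $y\in S^1$ and $n\ge0$, put
\[
S_n(y)=\ell^{-n}(f^{(n)})'(y)=\sum_{i=1}^n\ell^{-i}f'(\tau^{n-i}y),
\qquad\text{so that}\quad|S_n(y)|\le\theta_f.
\]
For $w\in B(z)$ with first coordinate $y$, write $S(w)=S_{n(w)}(y)$. The cone
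$(DF^{n(w)})_w\cone_f$ consists of the lines whose slope is within
$\theta_f\ell^{-n(w)}$ of $-S(w)$. Thus
\begin{equation}\label{eq:tang}
w'\not\pitchfork w\iff
|S(w)-S(w')|\le\theta_f\big(\ell^{-n(w)}+\ell^{-n(w')}\big).
\end{equation}
For a real or complex vector $v=(\xi,\eta)$, put
\[
Q_w(v)=\big|(DF^{n(w)})_w^{tr}\,v\big|^2
=\ell^{2n(w)}|\xi-S(w)\eta|^2+|\eta|^2.
\]

\begin{lemma}\label{lm:cov}
For all $z=(x,s)\in\Omega$ and $v\in\R^2\setminus\{0\}$,
\[
\sum_{w\in B(z)}\ell^{-n(w)}\frac{|v|^2}{Q_w(v)}\le C\mu^{-s}.
\]
\end{lemma}

\begin{proof}
For $s\ge0$ the sum equals $1$. So let $s=-t<0$, in which case
$B(z)=(T^t)^{-1}(x,0)$. Since $\mu>\m(f)$, it suffices to bound the sum by
$C(1+t)\,\m(f,t)$. For constant $f$ this is clear, because then $\m(f,t)=1$ and
$Q_w(v)\ge|v|^2$. Assume therefore that $\theta_f>0$. From
$\xi^2\le2(\xi-S(w)\eta)^2+2\theta_f^2\eta^2$ we get
\[
\frac{|v|^2}{Q_w(v)}\le2\ell^{-2n(w)}+C\frac{\eta^2}{Q_w(v)}.
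\]
The weights $\ell^{-n(w)}$ add up to $1$ and each is at most $\m(f,t)$. So the
first term contributes at most $2\m(f,t)$.

For the second term we may assume $\eta=1$. Sort the points $w$ into groups
according to the two integers
\[
n=n(w),\qquad k=\lfloor\ell^n(S(w)-\xi)/\theta_f\rfloor.
\]
By \eqref{eq:tang}, any two points of one group satisfy $w'\not\pitchfork w$, so
each group has total weight at most $\m(f,t)$. On the group $(n,k)$ we have
$1/Q_w(v)\le C/(1+k^2)$. This is summable over $k\in\Z$, and $n$ takes at most
$1+t/\min f$ values.
\end{proof}

\subsection{The Lasota--Yorke inequality}\label{ss:LY}
We prove Proposition~\ref{pp:LY}. Write $U=\tilde u$ and $Y_t=Y-t\ee$. Let $G$ be
equal to $|\nabla U|^2$ on $Y$ and to zero elsewhere. By \eqref{eq:shift},
$\|\PF^tu\|_*$ is the norm of $U$ in $H^1(Y_t)$. As
$\int_{Y_t}|U|^2\le C_t\|u\|_{L^2}^2$, only the gradient has to be estimated.

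The closure of $Y_t$ is a compact subset of $\Omega$. For a point $z$ in it, take
a disc $V$ of radius less than $1/2$ as in Lemma~\ref{lm:local}, and regard it as
a disc in $\R^2$. Put $U_w=U\circ h_w$ for $w\in B(z)$. The matrix $Dh_w$ is
continuous and is inverse to $(DF^{n(w)})_w$ at $z$. So the chain rule gives
\begin{equation}\label{eq:freeze}
Q_w(\nabla U_w)\le2\,G\circ h_w\quad\text{on $V$,}
\end{equation}
once $V$ is small enough, independently of $u$.

Let $\chi\in C_c^\infty(V)$ be real-valued. Multiply \eqref{eq:local} by $\chi$
and take Fourier transforms. The height of $z$ is within a constant of $-t$, so
the Cauchy--Schwarz inequality and Lemma~\ref{lm:cov} give
\[
|v|^2\big|\widehat{\chi U}(v)\big|^2
=|v|^2\Big|\sum_w\ell^{-n(w)}\widehat{\chi U_w}(v)\Big|^2
\le C\mu^t\sum_w\ell^{-n(w)}Q_w(v)\big|\widehat{\chi U_w}(v)\big|^2.
\]
Integrating in $v$, we obtain from Plancherel's theorem
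\[
\int|\nabla(\chi U)|^2\le
C\mu^t\sum_w\ell^{-n(w)}\int Q_w\big(\nabla(\chi U_w)\big).
\]
Apply the Leibniz rule and $|a+b|^2\le2|a|^2+2|b|^2$ on each side. The terms
containing $\nabla\chi$ involve no derivative of $U$, so they are bounded by
$C_{t,\chi}\|u\|_{L^2}^2$. For the others, use \eqref{eq:freeze} and the
inequality $\sum_w\ell^{-n(w)}G\circ h_w\le\sum_{n\ge0}\LL^nG$ on $V$, whose left
side is a part of the sum on the right. The result is
\begin{equation}\label{eq:locLY}
\int\chi^2|\nabla U|^2\le
C\mu^t\int\chi^2\sum_{n\ge0}\LL^nG+C_{t,\chi}\|u\|_{L^2}^2,
\end{equation}
where $C$ does not depend on $z$ or $\chi$.

Cover the closure of $Y_t$ by finitely many of these discs $V_j$. Choose
$\chi_j\in C_c^\infty(V_j)$ with $\sum_j\chi_j^2\le1$ and with equality on $Y_t$.
All the discs lie in a strip $A_t=S^1\times I_t$, where $I_t$ is an interval of
length $\max f+2$. An orbit of $F$ visits $A_t$ at most $1+(\max f+2)/\min f$
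times, and hence
\[
\int_{A_t}\sum_{n\ge0}\LL^nG=\int G\cdot\sum_{n\ge0}1_{A_t}\circ F^n
\le C\int G\le C\|u\|_*^2.
\]
Summing \eqref{eq:locLY} over the functions $\chi_j$ proves
Proposition~\ref{pp:LY}.\qed

\section{Proof of Theorem \ref{th:2}}

We bound $\m(f)$ in terms of an upper semicontinuous exponent $\kappa(f)$, and
then make $\kappa(f)$ small by perturbation.

\subsection{Notation}
A \emph{cluster} of order $n\ge1$ is a set of the form
\[
\Gamma_n(x,\xi)=\{y\in\tau^{-n}(x)\mid|S_n(y)-\xi|\le3\theta_f\ell^{-n}\}
\qquad(x\in S^1,\ \xi\in\R).
\]
Let $N_n=N_n(f)$ be the largest cardinality of such a set. For $n,k\ge1$ and
$y'=\tau^ky$, we have $S_{n+k}(y)=S_n(y')+\ell^{-n}S_k(y)$. Since
$|S_k|\le\theta_f$, this shows that
\begin{equation}\label{eq:split}
y\in\Gamma_{n+k}(x,\xi)\implies
y'\in\Gamma_n(x,\xi)\ \text{ and }\
y\in\Gamma_k\big(y',\ell^n(\xi-S_n(y'))\big).
\end{equation}
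Hence $N_{n+k}\le N_nN_k$, and we can define
\[
\kappa(f)=\lim_{n\to\infty}\frac{\log_\ell N_n}n
=\inf_{n\ge1}\frac{\log_\ell N_n}n\in[0,1].
\]

\subsection{Consequences of a bound on $\kappa(f)$}

\begin{lemma}\label{lm:kappa}
The function $\kappa$ is upper semicontinuous on $C^1_+(S^1)$, and
$\m(f)\le\lambda_{\min}^{\kappa(f)-1}$.
\end{lemma}

\begin{proof}
Suppose that $f_j\to f$ and that each $f_j$ has $k$ points in a cluster
$\Gamma_n(x_j,\xi_j)$. The numbers $\xi_j$ are bounded and the points are
$\ell^{-n}$-separated. Along a subsequence they converge to $k$ distinct points
of a cluster for $f$. Thus each $N_n$ is upper semicontinuous, and so is the
infimum $\kappa$.

For large $t$, define $n$ by $\ell^n=\min_zE(z,t)$. Take $z=(x,s)\in X_f$ and
$w\in(T^t)^{-1}(z)$. Each $w'\in(T^t)^{-1}(z)$ has $n(w')\ge n$, so it belongs to
$B(z')$ for a point $z'=(y',s')$ of $F^{-n}(z-t\ee)$, and
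$|S(w')-S_n(y')|\le\theta_f\ell^{-n}$. If $w'\not\pitchfork w$, then
\eqref{eq:tang} gives $y'\in\Gamma_n(x,S(w))$. This leaves at most $N_n$ choices
for $z'$. By Lemma~\ref{lm:local}, the weights $1/E(w',t)$ belonging to one $z'$
add up to $\ell^{-n}$. Therefore $\m(f,t)\le\ell^{-n}N_n$. Take $t$-th roots and
use $\ell^{n/t}\to\lambda_{\min}$.
\end{proof}

Weak mixing follows from quasi-compactness by a standard argument.

\begin{lemma}\label{lm:wm}
If $\m(f)<1$, then $\mathbf T_f$ is weakly mixing.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:1}, we have $\PF^nu\to0$ for all $u$ in a subspace $W_0$ of
finite codimension in $W_*$. Let $\Phi\in L^2\setminus\{0\}$ satisfy
$\Phi\circ T^t=e^{iat}\Phi$ for all $t\ge0$, with $a\in\R$. Then
$|\int u\Phi|=|\int\PF^nu\cdot\Phi|$, so $\Phi$ annihilates $W_0$. As $W_*$ is
dense in $L^2$, such eigenfunctions span a finite-dimensional space. By
ergodicity $|\Phi|$ is constant, so the powers $\Phi^k$ are eigenfunctions with
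frequencies $ka$. They would be linearly independent if $a\ne0$. Hence $a=0$ and
$\Phi$ is constant.
\end{proof}

\subsection{Generic perturbations}
Let $\Sigma$ be the compact space of backward orbits $\yy=(y_i)_{i\ge0}$, where
$\tau y_{i+1}=y_i$. Each $\varphi\in C^1(S^1)$ defines a continuous function
\[
\sigma_\varphi(\yy)=\sum_{i\ge1}\ell^{-i}\varphi'(y_i)
\]
on $\Sigma$, which depends linearly on $\varphi$. Fix an integer $p\ge4$, so that
$\ell^p\ge p^2$. Given real functions $\varphi_1,\dots,\varphi_d$, we call $p$
backward orbits $\yy^1,\dots,\yy^p$ \emph{independent} if the matrix
$(\sigma_{\varphi_i}(\yy^j))_{i,j}$ has a $p\times p$ minor of modulus greater
than $1$. The following proposition is proved in Subsection~\ref{ss:pert}.

\begin{proposition}\label{pp:pert}
There are $\varphi_1,\dots,\varphi_d\in C^\infty(S^1)$ such that, among any $p^2$
backward orbits with a common point $y_0$ and pairwise distinct points $y_p$, some
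$p$ are independent.
\end{proposition}

With these functions, put $f_\ba=f+\sum_ia_i\varphi_i$ for
$\ba=(a_i)\in\R^d$.

\begin{proposition}\label{pp:ae}
Let $f$ be positive and $C^\infty$. For almost every $\ba$ near $0$,
\[
\kappa(f_\ba)\le p^{-1}\log_\ell(p^2+\ell^3).
\]
\end{proposition}

\begin{proof}
Let $\ba$ range over a compact cube $D$ centered at $0$ on which $f_\ba>0$. Let
$L$ be the maximum over $D$ of $4\theta_{f_\ba}+\max|f_\ba''|+1$. As in \cite{F},
we associate to $x\in\R$ the backward orbit
$\yy(x)=(\ell^{-i}x\bmod1)_{i\ge0}$.

Consider the triples $(x,\xi,K)$ in which $x\in[0,1)$ and $\xi\in[-L,L]$ are
multiples of $\ell^{-n}$, and $K\subset\{0,\dots,\ell^n-1\}$ is a set of $p$
elements such that the orbits $\yy(x+k)$, $k\in K$, are independent. Let
$Z_n(\ba)$ be the number of these triples for which
\begin{equation}\label{eq:close}
|\sigma_{f_\ba}(\yy(x+k))-\xi|\le L\ell^{-n}
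\end{equation}
holds for all $k\in K$. There are $O(\ell^{(p+2)n})$ triples. Each is counted on
a subset of $D$ of measure $O(\ell^{-pn})$, as we see by integrating first in the
$p$ coordinates of a large minor. So $\int_DZ_n=O(\ell^{2n})$, and
$\sum_n\ell^{-3n}Z_n(\ba)$ is finite almost everywhere. Fix a parameter $\ba$
where it is finite. From now on $S_n$, $\Gamma_n$ and $N_n$ refer to $g=f_\ba$.

Let $n>p$, and take a cluster $\Gamma_n(x_0,\xi_0)$ with $N_n$ points, where
$x_0\in[0,1)$. Write its points as $y=\ell^{-n}(x_0+k)$ with $0\le k<\ell^n$, and
identify $y$ with $k$. Round $x_0$ and $\xi_0$ down to multiples $x$ and $\xi$ of
$\ell^{-n}$. We have $|\xi_0|\le4\theta_g$ and
$|\sigma_g(\yy(x_0+k))-S_n(y)|\le\theta_g\ell^{-n}$, and the function
$\sigma_g(\yy(\cdot))$ has Lipschitz constant at most $\max|g''|$. Hence
$|\xi|\le L$, and \eqref{eq:close} holds for every $k$ in the cluster.

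Split the cluster into $\ell^p$ classes according to $k\bmod\ell^p$, that is,
according to $\tau^{n-p}y$. By \eqref{eq:split}, each class has at most $N_{n-p}$
elements. If $M$ denotes the size of the $p^2$-th largest class, then
\[
N_n\le p^2N_{n-p}+\ell^pM.
\]
Suppose $M>0$, and pick one element from each of the $p^2$ largest classes,
uniformly and independently. By Proposition~\ref{pp:pert}, the selection always
contains a set $K$ such that $(x,\xi,K)$ is counted by $Z_n(\ba)$. A given set of
$p$ elements lies in the selection with probability at most $M^{-p}$. Therefore
$M^p\le Z_n(\ba)=O(\ell^{3n})$. For $n=jp$ we obtain
\[
N_{jp}\le p^2N_{(j-1)p}+O(\ell^{3j}),
\]
and induction on $j$ gives $N_{jp}=O((p^2+\ell^3)^j)$.
\end{proof}

\subsection{The end of the proof}
Given $\rho>1$, put $c(f)=\min\{1,(\min f)\log_\ell\rho\}$ and
\[
\mathcal R=\{f\in C^r_+(S^1)\mid\kappa(f)<c(f)\}.
\]
Since $c$ is continuous, $\mathcal R$ is open by Lemma~\ref{lm:kappa}. For a
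positive $f\in C^\infty(S^1)$, choose $p$ with
$p^{-1}\log_\ell(p^2+\ell^3)<c(f)$. Proposition~\ref{pp:ae} shows that $f$ is in
the closure of $\mathcal R$, so $\mathcal R$ is dense. For $f\in\mathcal R$,
Lemma~\ref{lm:kappa} and the bounds $1<\lambda_{\min}\le\ell^{1/\min f}$ give
both $\m(f)\le\rho\lambda_{\min}^{-1}$ and $\m(f)<1$. The latter implies weak
mixing by Lemma~\ref{lm:wm}. This proves Theorem~\ref{th:2}.\qed

\subsection{The proof of Proposition \ref{pp:pert}}\label{ss:pert}
We begin with a fact also used in \cite{T01,T08}: \emph{a backward orbit contains
at most $p+1$ distinct points of $\tau^{-p}(x)$.} Indeed, these finitely many
points all lie on the forward orbit of one of them, say $y$. That orbit consists
of $y,\dots,\tau^{p-1}y$ and the forward orbit of $x$. If the latter meets
$\tau^{-p}(x)$, then $x$ is periodic. In that case $\tau^p$ is injective on the
orbit of $x$, so the intersection is a single point.

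Now let $\yy^j$, $1\le j\le p^2$, be backward orbits of a point $x$ with distinct
points $y^j_p$. Consider the purely atomic measures
\[
\nu_j=\sum_{i\ge1}\ell^{-i}\delta_{y_i^j},\qquad\text{for which}\quad
\sigma_\varphi(\yy^j)=\int\varphi'\,d\nu_j.
\]
Choose $q$ of them that form a basis of their linear span. Each of the $p^2$
points $y^j_p\in\tau^{-p}(x)$ is an atom of $\nu_j$, and hence of some member of
the basis. By the fact above, $p^2\le q(p+1)$, so $q\ge p$.

A signed measure on $S^1$ that annihilates all derivatives of smooth functions is
a multiple of Lebesgue measure, and so it vanishes if it is purely atomic. Hence
$p$ of the functionals $\varphi\mapsto\sigma_\varphi(\yy^j)$ are linearly
independent on $C^\infty(S^1)$. We can therefore find $p$ smooth functions on
which these $p$ functionals have determinant greater than $1$.

The same functions serve for all nearby tuples $(\yy^j)$. The tuples under
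consideration form a compact subset of $\Sigma^{p^2}$, because distinct points of
$\tau^{-p}(x)$ are at least $\ell^{-p}$ apart. So finitely many functions serve
for all of them.\qed

\appendix
\section{Proof of Theorem \ref{th:3}}\label{app}

In view of Lemma~\ref{lm:wm}, we assume $\m(f)=1$ and construct a non-constant
eigenfunction, following \cite[Appendix~A]{T08}. Lemma~\ref{lm:kappa} gives
$\kappa(f)=1$, so $N_n=\ell^n$ for every $n$. Thus for each $n$ some whole fiber
$\tau^{-2n}(x)$ is a cluster. By \eqref{eq:split}, so is $\tau^{-n}(y)$ for every
$y\in\tau^{-n}(x)$. The oscillation of $\sigma_f$ over the backward orbits of
such a point $y$ is then at most $8\theta_f\ell^{-n}$. These points are
$\ell^{-n}$-dense, and the oscillation is continuous in $y$ because $f'$ is
uniformly continuous. So it vanishes everywhere, and $\sigma_f(\yy)=\psi(y_0)$
for a continuous function $\psi$.

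The definition of $\sigma_f$ gives $\ell\,\psi\circ\tau=\psi+f'$. Integrating, we
find $\int\psi=0$. Hence $\psi$ has a primitive $\Psi$ on $S^1$, and
$\Psi\circ\tau=\Psi+f-c$ with $c=\int f>0$. The function
$\Phi(x,s)=\exp(2\pi i(\Psi(x)+s)/c)$ is invariant under $F$. It therefore
satisfies $\Phi\circ T^t=e^{2\pi it/c}\Phi$ on $X_f$, and $\mathbf T_f$ is not
weakly mixing.\qed

\end{document}
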